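\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Qp}{\mathbb{Q}_{+}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hs}{\mathcal{H}^{s}_{\infty}}
\newcommand{\CF}{C_{1}^{\alpha}(F)}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Generic H\"older level sets on self-similar sets]
{Generic H\"older level sets on self-similar sets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Buczolich, B.~Maga and G.~V\'ertesy proved that if $F$ is a connected
self-similar set and $0<\alpha<1$, then almost every non-empty level set of the
generic $1$-H\"older-$\alpha$ function on $F$ has the same Hausdorff dimension,
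$D_*(\alpha,F)$. We give a short, self-contained proof. It combines Lebesgue's
density theorem with two facts: the integral of the Hausdorff content of the
level sets is upper semicontinuous, and any prescribed function is a limit of
blow-ups of the generic function near every point. Connectedness turns out to be
unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Balka, Buczolich and Elekes \cite{BBE1,BBE2} described the size of the level
sets of the generic continuous function on a fractal by means of the topological
Hausdorff dimension. Buczolich, Maga and V\'ertesy \cite{BMV} took up the same
question for H\"older functions. They introduced $D_*(\alpha,F)$, the generic
value of the essential supremum of $\dim_H f^{-1}(r)$ for $1$-H\"older-$\alpha$
functions $f$ on $F$. By \cite[Theorem~3.5]{BMV}, if $F$ is connected and
self-similar and $0<\alpha<1$, then the generic function attains this value at
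almost every level in its range. The purpose of this paper is to give a simpler
proof of that theorem.

Section~\ref{sec:prel} contains the definitions, including that of our main
tool, the integral $I_s(f)$ of the $s$-dimensional Hausdorff contents of the
level sets of $f$. The results are stated in Section~\ref{sec:main}.

In Section~\ref{sec:approx} we recall how to extend and approximate H\"older
functions, and we check that $I_s$ is upper semicontinuous.

In Section~\ref{sec:ss} we prove the theorem by comparing two functions. Fix a
generic $g$ with $I_s(g)>0$. Near every point $x\in F$, suitable blow-ups of the
generic $f$ converge to $g$. If $f(x)$ were a density point of the levels at
which $f$ has zero content, then $I_s$ would tend to zero along these blow-ups,
and this would force $I_s(g)=0$. Hence the essential \emph{infimum} of the
dimensions for $f$ is at least the essential \emph{supremum} for $g$.

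This single inequality shows that the dimension depends neither on the generic
function nor on the level. In \cite{BMV} these are two separate steps, and the
second uses the first (Theorem~3.3 there). Our argument needs neither that
theorem, nor the piecewise affine approximation (Lemma~4.4 and Proposition~4.5),
nor the selection of covers, compact sets of levels and proportions of good
levels (Lemmas~7.1 and~9.2, Proposition~9.3). The case analysis for the H\"older
constant (Claim~9.5) is replaced by the one-line estimate \eqref{eq:key}. Since
we use a net in the domain in place of a partition of the range, we do not need
$F$ to be connected.

Finally, in Section~\ref{sec:compact}, which is not used in the main proof, we
show that $I_s$ also shortens the proof of \cite[Theorem~3.3]{BMV} for arbitrary
compact sets.

Level sets of generic continuous functions were studied earlier by Bruckner and
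Garg \cite{BG} on the interval and by Kirchheim \cite{K} on cubes. Estimates of
$D_*(\alpha,F)$ for concrete fractals are given in \cite{BMV2,BMV3}, and box
dimension analogues in \cite{BM}. These three papers quote the theorem from
\cite{BMV}, and we know of no other proof of it.

Several of our ingredients are borrowed. The plan of inserting rescaled copies
of one function and then applying the density theorem is due to \cite{BMV}. The
stability of open covers of a level set is used there too. Semicontinuity of
Hausdorff content appears in Bate's work on images of typical Lipschitz maps
\cite{Bate}, and Buczolich \cite{Bu} showed that typical continuous functions
have universal blow-ups at many points. Estimates like \eqref{eq:key} are
familiar from the theory of little H\"older spaces, see \cite{W}.

\section{Preliminaries}\label{sec:prel}

Throughout, $F\subset\R^p$ is non-empty and compact. We write $|A|$ for the
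diameter of $A$, $B(x,\rho)$ for an open ball, $\lambda$ for Lebesgue measure on
$\R$, and $\Qp$ for the positive rationals. For a continuous $h\colon F\to\R$ we
put $\osc h=\max h-\min h$.

For $0<\alpha\le1$ let $\CF$ be the space of $1$-H\"older-$\alpha$ functions
$f\colon F\to\R$, that is, of those with $|f(x)-f(y)|\le|x-y|^\alpha$ for all
$x,y\in F$. With the supremum distance it is a complete metric space. It is
closed under adding constants and under taking the maximum or minimum of two
functions. A property is \emph{generic} if it holds on a dense $G_\delta$ subset
of $\CF$.

With the convention $\dim_H\emptyset=0$, we put, as in \cite{BMV},
\begin{gather*}
D^f(r,F)=\dim_H f^{-1}(r),\qquad
D_*^f(F)=\sup\bigl\{d:\lambda\{r:D^f(r,F)\ge d\}>0\bigr\},\\
D_*(\alpha,F)=\sup_{\cG}\ \inf_{f\in\cG}D_*^f(F),
\end{gather*}
where $\cG$ runs over the dense $G_\delta$ subsets of $\CF$. Thus
$D^f(r,F)\le D_*^f(F)\le p$ for almost every $r$. Any two dense $G_\delta$ sets
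meet, so
\begin{equation}\label{eq:const}
\text{if $D_*^f(F)=\Delta$ on a dense $G_\delta$ set, then $D_*(\alpha,F)=\Delta$.}
\end{equation}

For $s>0$ the \emph{Hausdorff content} of $A\subset\R^p$ is
\[
\Hs(A)=\inf\Bigl\{\sum_j|U_j|^s:
A\subset\bigcup_jU_j,\ U_1,U_2,\ldots\text{ open}\Bigr\}.
\]
It is at most $|A|^s$, and it has the same null sets as $s$-dimensional
Hausdorff measure \cite[Lemma~4.6]{M}. For a continuous $f\colon F\to\R$ we
define
\[
I_s(f)=\int_\R\Hs\bigl(f^{-1}(r)\bigr)\,dr .
\]
The integrand is Borel by Lemma~\ref{lem:usc} below. Directly from the
definitions,
\begin{equation}\label{eq:DI}
D_*^f(F)<s\ \Longrightarrow\ I_s(f)=0\ \Longrightarrow\ D_*^f(F)\le s .
\end{equation}

\section{Main Results}\label{sec:main}

The set $F$ is \emph{self-similar} if $F=\bigcup_{i=1}^m\varphi_i(F)$ for some
similarities $\varphi_1,\dots,\varphi_m$ with ratios in $(0,1)$. The smallest of
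these ratios is denoted by $q_{\min}$. No separation condition is imposed. For
connected $F$ the following is \cite[Theorem~3.5]{BMV}.

\begin{theorem}\label{thm:main}
Let $F$ be self-similar and let $0<\alpha<1$. Then every $f$ in a suitable dense
$G_\delta$ subset of $\CF$ satisfies $D_*^f(F)=D_*(\alpha,F)$ and
\[
D^f(r,F)=D_*(\alpha,F)\quad\text{for almost every }r\in f(F).
\]
\end{theorem}

The first of the two conclusions holds more generally. This is
\cite[Theorem~3.3]{BMV}, which we reprove as a complement.

\begin{theorem}\label{thm:compact}
Let $F$ be compact and let $0<\alpha\le1$. Then $D_*^f(F)=D_*(\alpha,F)$ for the
generic $f\in\CF$.
\end{theorem}

\section{Some approximation and semicontinuity results}\label{sec:approx}

The first lemma is standard. Both parts follow from McShane's formula \cite{McS}.

\begin{lemma}\label{lem:mcshane}
Let $0<\alpha<1$.
\begin{enumerate}[\upshape(i)]
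\item If $\emptyset\ne E\subset F$, then every $1$-H\"older-$\alpha$ function
$u\colon E\to[0,b]$ has a $1$-H\"older-$\alpha$ extension $F\to[0,b]$.
\item The Lipschitz elements of $\CF$ are dense in $\CF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be increasing and concave on $[0,\infty)$ with $\omega(0)=0$. Then
$\omega$ is subadditive, so for a bounded $u\colon E\to\R$ the function
\[
u_\omega(x)=\inf_{y\in E}\bigl(u(y)+\omega(|x-y|)\bigr),\qquad x\in F,
\]
satisfies $|u_\omega(x)-u_\omega(x')|\le\omega(|x-x'|)$. For (i) take
$\omega(t)=t^\alpha$; the extension is $\min\{u_\omega,b\}$. For (ii) take
$E=F$, $u\in\CF$ and $\omega(t)=\min\{Lt,t^\alpha\}$. Then $u_\omega\in\CF$ is
$L$-Lipschitz, and
$0\le u-u_\omega\le\sup_t(t^\alpha-\omega(t))\le L^{-\alpha/(1-\alpha)}$. Let
$L\to\infty$.
\end{proof}

\begin{lemma}\label{lem:usc}
For every $s>0$ the maps $(f,r)\mapsto\Hs(f^{-1}(r))$ and $f\mapsto I_s(f)$ are
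upper semicontinuous, on $C(F)\times\R$ and on $C(F)$ respectively.
\end{lemma}

\begin{proof}
If the open sets $U_j$ cover $f^{-1}(r)$, then $|f-r|$ is bounded away from zero
on the compact set $F\setminus\bigcup_jU_j$. So the same sets cover $h^{-1}(r')$
whenever $(h,r')$ is close enough to $(f,r)$. This proves the first assertion.

If $f_n\to f$ uniformly, then the integrands of $I_s(f_n)$ are bounded by
$|F|^s$ and vanish outside a common bounded interval. The reverse Fatou lemma
and the first assertion give $\limsup_nI_s(f_n)\le I_s(f)$.
\end{proof}

\begin{lemma}\label{lem:C}
There is a dense $G_\delta$ set $\cC\subset\CF$ with the following property. If
$g\in\cC$, $s\in\Qp$, and $g_n\in\CF$ satisfy $g_n\to g$ and $I_s(g_n)\to0$,
then $I_s(g)=0$.
\end{lemma}

\begin{proof}
For $s\in\Qp$ and $k=1,2,\dots$ the set $V_{s,k}=\{f\in\CF:I_s(f)<1/k\}$ is
open, so its boundary in $\CF$ is closed and nowhere dense. Let $\cC$ be the
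complement of the union of these boundaries. A function $g$ as in the statement
lies in the closure of $V_{s,k}$ but not on its boundary. Hence $I_s(g)<1/k$ for
every $k$.
\end{proof}

\section{Self-similar sets and \texorpdfstring{$D_*(\alpha,F)$}{D*}}\label{sec:ss}

In this section $F$ is self-similar and $0<\alpha<1$. Theorem~\ref{thm:main} is
trivial if $F$ is a point. Otherwise we may assume that $|F|=1$: the map
$f\mapsto t^\alpha f(\cdot/t)$ is a homeomorphism of $\CF$ onto
$C_1^\alpha(tF)$, and it only rescales levels and level sets.

We reduce the theorem to the following comparison, in which $\cC$ is the set
from Lemma~\ref{lem:C}.

\begin{proposition}\label{prop:compare}
For each $g\in\cC$ there is a dense $G_\delta$ set $\cG(g)\subset\CF$ such that
every $f\in\cG(g)$ satisfies $D_*^f(F)\ge D_*^g(F)$ and
\[
D^f(r,F)\ge D_*^g(F)\quad\text{for almost every }r\in f(F).
\]
\end{proposition}

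\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:compare}]
Put $\Delta=\sup_{g\in\cC}D_*^g(F)$ and choose $g_j\in\cC$ with
$D_*^{g_j}(F)\to\Delta$. Let $f$ belong to the dense $G_\delta$ set
$\cC\cap\bigcap_j\cG(g_j)$. Then $D_*^f(F)=\Delta$, and
$\Delta\le D^f(r,F)\le D_*^f(F)$ for almost every $r\in f(F)$. By
\eqref{eq:const}, $\Delta=D_*(\alpha,F)$.
\end{proof}

To define $\cG(g)$ we need blow-ups. A \emph{cylinder map} is a composition
$\varphi=\varphi_{i_1}\circ\dots\circ\varphi_{i_k}$, $k\ge0$. Its ratio is
$q_\varphi=|\varphi(F)|$. The blow-up operator
\[
T_\varphi f=q_\varphi^{-\alpha}\,f\circ\varphi|_F
\]
maps $\CF$ continuously into itself.

For $n\ge1$ take a maximal subset of $F$ with mutual distances at least $3/n$.
For each of its finitely many points $z$ choose a cylinder map $\varphi$ with
$z\in\varphi(F)$ and
\begin{equation}\label{eq:ratio}
q_{\min}/n\le q_\varphi\le1/n ;
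\end{equation}
to find one, follow an address of $z$ until the ratio is first at most $1/n$.
The family $\Phi_n$ of the chosen maps has two properties:
\begin{enumerate}[(a)]
\item the sets $\varphi(F)$, $\varphi\in\Phi_n$, are at distance at least $1/n$
from each other;
\item for every $x\in F$ there is $\varphi\in\Phi_n$ with
$\varphi(F)\subset B(x,4/n)$.
\end{enumerate}
For $f,g\in\CF$ put
\[
e_n(f,g)=\max_{\varphi\in\Phi_n}\osc(T_\varphi f-g),\qquad
\cG(g)=\bigl\{f\in\CF:\liminf_{n\to\infty}e_n(f,g)=0\bigr\}.
\]

\begin{lemma}\label{lem:blowup}
For every $g\in\CF$ the set $\cG(g)$ is a dense $G_\delta$ in $\CF$.
\end{lemma}

\begin{proof}
The set $\cG(g)$ is the intersection over $k$ of the open sets
$\bigcup_{n\ge k}\{f:e_n(f,g)<1/k\}$. By Baire's theorem and
Lemma~\ref{lem:mcshane}(ii), it is enough to find, for each $L$-Lipschitz
$f\in\CF$, functions $f_n\in\CF$ with $f_n\to f$ and $e_n(f_n,g)\to0$.

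Adding a constant to $g$, we may assume that $0\le g\le1$. Define $u_n$ on
$\bigcup_{\varphi\in\Phi_n}\varphi(F)$ by $u_n(\varphi(y))=q_\varphi^\alpha g(y)$.
It takes values in $[0,n^{-\alpha}]$ and is $1$-H\"older-$\alpha$ on each piece
$\varphi(F)$. By (a) it is therefore $1$-H\"older-$\alpha$ on their union. Extend
it by Lemma~\ref{lem:mcshane}(i), so that
\[
u_n\in\CF,\qquad 0\le u_n\le n^{-\alpha},\qquad
T_\varphi u_n=g\quad(\varphi\in\Phi_n).
\]
Between two points at distance $t$, the function $f+u_n$ changes by at most
$Lt+t^\alpha$, and also by at most $t^\alpha+n^{-\alpha}$. Since
$\min\{a,b\}\le a^\alpha b^{1-\alpha}$, the change is at most
\begin{equation}\label{eq:key}
t^\alpha+\min\{Lt,n^{-\alpha}\}\le c_nt^\alpha,
\qquad\text{where } c_n=1+L^\alpha n^{-\alpha(1-\alpha)}\to1 .
\end{equation}
Thus $f_n=(f+u_n)/c_n$ belongs to $\CF$ and tends to $f$. For $\varphi\in\Phi_n$
we have $T_\varphi f_n=(T_\varphi f+g)/c_n$ and
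$\osc T_\varphi f\le Lq_\varphi^{1-\alpha}$. Hence
\[
e_n(f_n,g)\le Ln^{\alpha-1}+(1-1/c_n)\to0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Let $g\in\cC$ and $f\in\cG(g)$. We may assume that $D_*^g(F)>0$. Fix $s\in\Qp$
with $s<D_*^g(F)$, so that $I_s(g)>0$ by \eqref{eq:DI}. We claim that no point of
$f(F)$ is a Lebesgue density point of the Borel set
\[
N=\bigl\{r\in\R:\Hs(f^{-1}(r))=0\bigr\}.
\]

Suppose that $f(x)$ is such a point. By (b) choose $\psi_n\in\Phi_n$ with
$\psi_n(F)\subset B(x,4/n)$, and denote its ratio by $q_n$. Then
\[
f(\psi_n(F))\subset J_n:=\bigl[f(x)-(4/n)^\alpha,\ f(x)+(4/n)^\alpha\bigr].
\]
Put $g_n=T_{\psi_n}f-b_n$, where $b_n=\min(T_{\psi_n}f-g)$. Then $g_n\in\CF$ and
$\|g_n-g\|_\infty\le e_n(f,g)$, so a subsequence of $(g_n)$ converges to $g$.

The level set of $g_n$ at height $q_n^{-\alpha}r-b_n$ is
$F\cap\psi_n^{-1}(f^{-1}(r))$. It is empty if $r\notin J_n$, it has zero content
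if $r\in N$, and its content never exceeds $|F|^s=1$. Using \eqref{eq:ratio} we
obtain
\[
I_s(g_n)\le q_n^{-\alpha}\lambda(J_n\setminus N)
\le2\Bigl(\frac4{q_{\min}}\Bigr)^{\alpha}\,
\frac{\lambda(J_n\setminus N)}{\lambda(J_n)}\to0 .
\]
Lemma~\ref{lem:C} now gives $I_s(g)=0$. This contradiction proves the claim.

By Lebesgue's density theorem, almost every point of $N$ is a density point of
$N$. Hence $\lambda(N\cap f(F))=0$, and so $D^f(r,F)\ge s$ for almost every
$r\in f(F)$. Also $\lambda(\R\setminus N)>0$, since otherwise every real number
would be a density point of $N$. Thus $D_*^f(F)\ge s$. Letting $s$ increase to
$D_*^g(F)$ through rationals finishes the proof.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Dense \texorpdfstring{$G_\delta$}{G-delta} sets for arbitrary compact domains}
\label{sec:compact}

Here $F$ is compact and $0<\alpha\le1$. The truncation argument below is the one
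in \cite[Section~7]{BMV}, with Lemma~\ref{lem:usc} in place of
\cite[Lemma~7.1]{BMV}.

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
For $s>0$ and a non-empty compact $E\subset F$ let
\[
Z_s(E)=\{f\in\CF:I_s(f|_E)=0\}.
\]
This is a $G_\delta$ set, by Lemma~\ref{lem:usc} applied to $E$. We first show
that $Z_s(F)$ is either dense or nowhere dense.

Suppose that its closure contains the closed ball in $\CF$ with centre $h$ and
radius $\delta>0$. Write $F$ as a finite union of non-empty compact sets $E$
with $2|E|^\alpha\le\delta$. Then $Z_s(F)$ is the intersection of the sets
$Z_s(E)$, so it suffices to prove that each of them is dense. Note that if
$u,v\in\CF$ and $|u-v|\le\varepsilon$ on $E$, then the truncation
$\max\{v-\varepsilon,\min\{u,v+\varepsilon\}\}\in\CF$ equals $u$ on $E$ and is
within $\varepsilon$ of $v$ on $F$.

Let $g\in\CF$ and $\varepsilon>0$. Choose a constant $b$ such that $g+b=h$ at
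some point of $E$. Then $|g+b-h|\le\delta$ on $E$, so by truncation some element
of the ball equals $g+b$ on $E$. Hence there is $z\in Z_s(F)$ with
$|z-b-g|\le\varepsilon$ on $E$. A second truncation gives a function within
$\varepsilon$ of $g$ which equals $z-b$ on $E$, and so lies in $Z_s(E)$. This
proves the dichotomy.

Let $S$ be the set of those $s\in\Qp$ for which $Z_s(F)$ is dense. For $f$ in
the dense $G_\delta$ set
\[
\bigcap_{s\in S}Z_s(F)\ \setminus\bigcup_{s\in\Qp\setminus S}\overline{Z_s(F)}
\]
and $s\in\Qp$, we have $I_s(f)=0$ exactly when $s\in S$. By \eqref{eq:DI},
$D_*^f(F)=\inf S$ for all these $f$, and \eqref{eq:const} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBE1} R.~Balka, Z.~Buczolich and M.~Elekes,
\emph{A new fractal dimension: the topological Hausdorff dimension},
Adv. Math. \textbf{274} (2015), 881--927.

\bibitem{BBE2} R.~Balka, Z.~Buczolich and M.~Elekes,
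\emph{Topological Hausdorff dimension and level sets of generic continuous
functions on fractals}, Chaos Solitons Fractals \textbf{45} (2012), 1579--1589.

\bibitem{Bate} D.~Bate,
\emph{Purely unrectifiable metric spaces and perturbations of Lipschitz
functions}, Acta Math. \textbf{224} (2020), 1--65.

\bibitem{BG} A.~M. Bruckner and K.~M. Garg,
\emph{The level structure of a residual set of continuous functions},
Trans. Amer. Math. Soc. \textbf{232} (1977), 307--321.

\bibitem{Bu} Z.~Buczolich,
\emph{Micro tangent sets of continuous functions},
Math. Bohem. \textbf{128} (2003), 147--167.

\bibitem{BM} Z.~Buczolich and B.~Maga,
\emph{Box dimension of generic H\"older level sets}, arXiv:2306.04790.

\bibitem{BMV} Z.~Buczolich, B.~Maga and G.~V\'ertesy,
\emph{Generic H\"older level sets on fractals}, arXiv:2110.04515.
(Statement numbers refer to the arXiv version.)

\bibitem{BMV2} Z.~Buczolich, B.~Maga and G.~V\'ertesy,
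\emph{Generic H\"older level sets and fractal conductivity}, arXiv:2111.06724.

\bibitem{BMV3} Z.~Buczolich, B.~Maga and G.~V\'ertesy,
\emph{Better estimates of H\"older thickness of fractals},
J. Fractal Geom., DOI 10.4171/JFG/174; arXiv:2312.04659.

\bibitem{K} B.~Kirchheim,
\emph{Hausdorff measure and level sets of typical continuous mappings in
Euclidean spaces}, Trans. Amer. Math. Soc. \textbf{347} (1995), 1763--1777.

\bibitem{M} P.~Mattila,
\emph{Geometry of sets and measures in Euclidean spaces},
Cambridge University Press, 1995.

\bibitem{McS} E.~J. McShane,
\emph{Extension of range of functions},
Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{W} N.~Weaver,
\emph{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}

\end{document}
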